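\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\tw}{tw}

\title{Pathwidth and planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biedl (2015) proved that every planar graph of pathwidth $k$ has a triangulation of pathwidth at most $16k+3$. She asked whether the factor can be improved, and in particular whether pathwidth $\max\{3,k\}$ is always attainable. We show that it is not: pathwidth $3k-8$ may be necessary. Our main result is that $4k+22$ always suffices.

Biedl also asked whether the pathwidth can be kept small without changing a given embedding. We prove a linear bound for $2$-connected plane graphs, and show that no bound exists for connected ones.
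\end{abstract}

\maketitle

\section{Introduction}

A \emph{triangulation} of a planar graph $G$ with $n\ge3$ vertices is a simple planar graph with $3n-6$ edges obtained from $G$ by adding edges. Many drawing algorithms start by triangulating their input, so one would like to know how much this step can increase a width parameter. For treewidth, essentially nothing is lost.

\begin{theorem}[Biedl and Ruiz Vel\'azquez~\cite{BR}]\label{thm:tw}
Every planar graph $G$ with at least three vertices has a triangulation of treewidth at most $\max\{3,\tw(G)\}$.
\end{theorem}

Pathwidth matters in this context because it bounds the height of planar grid drawings from below. After work of Babu, Basavaraju, Chandran and Rajendraprasad~\cite{BBCR} on outerplanar graphs, Biedl obtained the following bounds, which to our knowledge have not been improved.

\begin{theorem}[Biedl~\cite{Biedl}]\label{thm:biedl}
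Every planar graph $G$ with at least three vertices and pathwidth $k$ has a triangulation of pathwidth at most $16k+3$. The bound drops to $8k-5$ if $G$ is $2$-connected, and to $k$ if $G$ is $3$-connected.
\end{theorem}

Biedl~\cite[Section~7]{Biedl} posed two problems about pathwidth. The first is to improve the factors, especially for $2$-connected graphs, and to decide whether Theorem~\ref{thm:tw} holds for pathwidth. The second is whether the pathwidth can be kept small without changing the embedding. We answer both.

First, the pathwidth analogue of Theorem~\ref{thm:tw} fails by a multiplicative factor.

\begin{theorem}\label{thm:lower}
For every $k\ge5$, there is a planar graph of pathwidth at most $k$ all of whose triangulations have pathwidth at least $3k-8$. There is also a $2$-connected planar graph of pathwidth at most $k$ all of whose triangulations have pathwidth at least $2k-5$.
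\end{theorem}

Our main result replaces both factors $16$ and $8$ by $4$.

\begin{theorem}\label{thm:upper}
Let $k\ge2$. Every planar graph with at least three vertices and pathwidth at most $k$ has a triangulation of pathwidth at most $4k+22$.
\end{theorem}

So the optimal factor lies between $3$ and $4$; we do not determine it exactly. The answer to the second problem depends on connectivity.

\begin{theorem}\label{thm:fixed}
The drawing of a $2$-connected plane graph of pathwidth $k$ can be extended to a triangulation of pathwidth at most $30k+48$. On the other hand, for every $\ell$ there is a connected plane graph of pathwidth $2$ such that every triangulation extending its drawing has pathwidth greater than $\ell$.
\end{theorem}

As in~\cite{Biedl}, we destroy each $2$-cut by linking the pieces around it in a chain. Biedl only adds vertices to the bags of a given path-decomposition, whereas we also move the pieces within the decomposition. The induction treats a few exceptional pieces separately and inserts the others where there is room; compare the bounds for rooted path-decompositions in~\cite{BJS}. The lower bounds use the three-branch argument for trees~\cite{EST} with several disjoint paths, in the spirit of~\cite{CHS,FT}.

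Section~\ref{sec:prelim} fixes terminology, Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:factors} discusses the remaining gaps.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple unless called multigraphs. A planar graph with $n\ge3$ vertices and $3n-6$ edges is a \emph{triangulation}. Its faces are triangles ($K_3$ has two faces). If $n\ge4$, then it is $3$-connected, its faces do not depend on the drawing, and deleting the vertices of a face leaves it connected. Also, contracting an edge whose ends have at most two common neighbours then gives a triangulation. If two planar graphs share exactly one edge and its ends, their union is planar.

All intervals have the form $[a,b)$. A \emph{cell} is an interval $[i,i+1)$ with $i\in\mathbb Z$. The \emph{hull} of some intervals is the smallest interval containing them. We write $\langle a,b\rangle=[\min\{a,b\},\max\{a,b\})$.

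A \emph{model} of a graph assigns a nonempty interval $I_v$ to each vertex $v$ so that adjacent vertices have intersecting intervals. We say that $v$ is \emph{present} at the points of $I_v$. The \emph{thickness} of the model is the largest number of vertices present at one point, and $\pw(G)+1$ is the minimum thickness of a model of $G$. A model is \emph{integral} if all endpoints are integers, which can be arranged by an increasing reparametrization of $\mathbb R$. The intervals of a clique have a common point, and the intervals of a connected subgraph have an interval as their union. Taking minors does not increase pathwidth.

We use two observations of Biedl.

\begin{lemma}[{\cite[Lemma~1]{Biedl}}]\label{lem:multi}
In the faces of a $2$-connected plane graph one can draw additional edges, allowing parallel edges but no loops, so that every face is bounded by three edges and the pathwidth does not increase.
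\end{lemma}

\begin{lemma}[see {\cite[Section~6]{Biedl}}]\label{lem:remove}
If $G$ has at least three vertices and is a subgraph of a plane triangulation $H$, then some minor of $H$ is a triangulation of $G$ extending the induced drawing of $G$.
\end{lemma}

\begin{proof}
Let $z\in V(H)\setminus V(G)$. The neighbours of $z$ induce an outerplanar graph, so one of them, say $w$, is incident with no chord of the cycle around $z$. Delete $z$ and triangulate the resulting face by edges from $w$. This amounts to contracting $zw$, and gives a triangulation. Repeat.
\end{proof}

\section{The proofs}\label{sec:proofs}

All our lower bounds come from the next lemma.

\begin{lemma}\label{lem:branches}
Let $H$ be a graph, let $c\ge1$ and $p\ge c-1$, and let $U_x\subseteq V(H)$ be given for each node $x$ of a complete ternary tree of height $\ell$. Suppose that
\begin{itemize}
\item the sets of the children of $x$ are disjoint subsets of $U_x$,
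\item $H[U_x\setminus U_y]$ is $c$-connected whenever $y$ is a child of $x$, and
\item $\pw(H[U_x])\ge p$ for every leaf $x$.
\end{itemize}
Then $\pw(H)\ge c\ell+p$.
\end{lemma}

\begin{proof}
Fix a model of $H$. We show by induction that if $x$ has height $i$, then $ci+p+1$ vertices of $U_x$ are present at some point. This holds for leaves. Otherwise, let $t_1\le t_2\le t_3$ be such points for the children $y_1,y_2,y_3$ of $x$. By Menger's theorem, $H[U_x\setminus U_{y_2}]$ contains $c$ disjoint paths from vertices of $U_{y_1}$ present at $t_1$ to vertices of $U_{y_3}$ present at $t_3$. Each of them has a vertex present at $t_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
View the octahedron as a $4$-cycle, its \emph{equator}, together with two \emph{poles} adjacent to the whole equator. Take a complete ternary tree of height $\ell=k-4$. Replace each edge $xy$, where $y$ is a child of $x$, by an octahedron with poles $x,m_y$ and equator $C_y$, and an octahedron with poles $m_y,y$ and equator $C'_y$. Call the resulting planar graph $G$.

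By induction on $\ell\ge1$, the graph $G$ has a path-decomposition of width at most $\ell+4$ with the root $x$ in every bag. For each child $y$ in turn, use the bags
\[
C_y\cup\{x,m_y\},\qquad C'_y\cup\{x,m_y\},\qquad C'_y\cup\{x,y\},
\]
followed by the decomposition for the subtree at $y$ with $x$ added to all bags.

Obtain $G'$ from $G$ by choosing one vertex on each equator and identifying all of them into a vertex $a$. Then $G'$ is built by gluing octahedra along edges incident with $a$, so it is planar and $2$-connected. The same construction gives $\pw(G'-a)\le\ell+3$. Hence both graphs have pathwidth at most $k$.

Let $H$ be a triangulation of $G$. For every equator $C$, the graph $G-C$ has two components, one containing each pole. No edge of $H$ joins them, since an octahedron with an extra path between its poles is not planar. Moreover, deleting one of these components from a $3$-connected subgraph of $H$ that contains the octahedron preserves $3$-connectivity. Indeed, paths through the deleted part can be rerouted in the wheel formed by $C$ and the other pole, which stays connected after any two vertices are removed.

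Put $U_x=V(G)$ for the root $x$. For any other node $y$, let $U_y$ be the vertex set of the component of $G-C_y$ containing $m_y$. If $y$ is a child of $x$, we obtain $H[U_x\setminus U_y]$ from $H$ as follows. Delete $U_y$. If $x$ is not the root, also delete the component of $G-C'_x$ containing $m_x$, and then restore $m_x$, which has four neighbours in $C'_x$. So $H[U_x\setminus U_y]$ is $3$-connected. The set of a leaf induces an octahedron, which has minimum degree $4$. Lemma~\ref{lem:branches} gives $\pw(H)\ge3\ell+4=3k-8$.

For a triangulation $H$ of $G'$, define the sets in the same way, leaving $a$ out of the set of the root. The same argument shows that $H[(U_x\setminus U_y)\cup\{a\}]$ is $3$-connected. Now Lemma~\ref{lem:branches} applies with $c=2$ and $p=3$, and gives $\pw(H)\ge2\ell+3=2k-5$.
\end{proof}

We turn to the upper bounds. A \emph{brick tree} is a sequence of triangulations, called \emph{bricks}, in which each brick after the first meets the union of the earlier ones in exactly one edge and its ends. This edge is the \emph{base} of the brick, and the first brick containing it is the \emph{parent}. The bricks can be reordered so that any chosen one comes first. Hence two brick trees whose unions share exactly one edge and its ends combine into a brick tree.

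The vertices of a brick $B$ that are not ends of its base are \emph{private}. The bases of the children of $B$ are the \emph{joints} of $B$. Every joint has a private end. A brick tree is \emph{tidy} if every brick has at least four vertices and none of its faces contains two edges among its base and joints. To \emph{stack} a brick is to insert a new vertex of degree $3$ in each face. Stacking all bricks makes a brick tree tidy.

In a tidy brick tree, let $e$ be the base or a joint of $B$. The \emph{ports} of $B$ at $e$ are the two vertices forming a face of $B$ with $e$. To add a \emph{chain} at a joint $e$, order the bricks containing $e$ in any way, name the two ports of each its entry and its exit, and join each exit to the entry of the next brick.

\begin{lemma}\label{lem:chain}
Adding a chain at every joint of a tidy brick tree produces a triangulation.
\end{lemma}

\begin{proof}
Suppose triangulations $T,T'$ share only the edge $uv$ and its ends, and have faces $uvp,uvq$ and $uvp',uvq'$, respectively. Draw $T'$ with outer face $uvp'$ inside the face $uvq$ of $T$, and add the edge $qp'$ in the resulting quadrilateral. This is a triangulation, and only the faces $uvq$ and $uvp'$ are lost. Apply this operation along the chains, working from the leaves of the brick tree upwards. By tidiness, handling one joint does not affect the faces needed at another.
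\end{proof}

Chains will be ordered by an Euler tour.

\begin{lemma}\label{lem:euler}
Given real numbers $s,s'$ and pairs of real numbers $(x_1,y_1),\dots,(x_r,y_r)$, one can reorder the pairs and swap entries within pairs so that every point lies in at most two of the intervals
\[
\langle s,x_1\rangle,\ \langle y_1,x_2\rangle,\ \dots,\ \langle y_{r-1},x_r\rangle,\ \langle y_r,s'\rangle .
\]
\end{lemma}

\begin{proof}
Form a multigraph on these numbers with \emph{long} edges $x_iy_i$ and $ss'$, possibly loops. Join two consecutive numbers by one \emph{short} edge if an odd number of long edges pass over the gap between them, and by two short edges otherwise. The multigraph is connected. An even number of edges pass over each gap, so all degrees are even. Deleting the long edge $ss'$ from an Euler tour leaves a trail from $s$ to $s'$, which orders and orients the pairs. The listed intervals are covered by edge-disjoint walks of short edges, and each gap has at most two short edges.
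\end{proof}

Now consider a tidy brick tree with an integral model $(I_v)$ of its union, and with some vertices declared \emph{heavy}. For a brick $B$, let $p_B(t)$ be the number of its private vertices present at $t$, let $n_B(t)$ be the number of heavy ones among them, and let $j_B(t)$ be the number of its joints with both ends present at $t$. Let $(\alpha,\beta,\gamma)$ be either $(4,1,1)$ or $(30,11,9)$, and put
\[
h(0)=0,\qquad h(m)=\alpha m-\beta\quad(m\ge1).
\]
Thus $h(m+m')=h(m)+h(m')+\beta$ for $m,m'\ge1$. We will need the condition
\begin{equation}\label{eq:brick}
p_B(t)+\gamma\, j_B(t)\le h(n_B(t))\qquad\text{for all }t.
\end{equation}
It holds whenever all private vertices of $B$ are heavy. Indeed, if $p=p_B(t)$ is zero, then so is $j_B(t)$. Otherwise, these $p$ vertices and the ends of the base span at most $3p-1$ edges other than the base, by planarity. Finally, $p+(3p-1)=4p-1$ and $p+9(3p-1)\le30p-11$.

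Both upper bounds rest on the following lemma.

\begin{lemma}\label{lem:main}
Suppose that every brick satisfies \eqref{eq:brick} and that at most $n$ heavy vertices are present at any point. Then the following graph has a model of thickness at most $h(n)$:
\begin{enumerate}
\item[(i)] for $(\alpha,\beta,\gamma)=(4,1,1)$, the union of the bricks with a suitable chain added at each joint;
\item[(ii)] for $(\alpha,\beta,\gamma)=(30,11,9)$, the union of the bricks with any prescribed matching added on the ports at each joint.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{inner vertices} of a brick $B$ are the private vertices of $B$ and of its descendants. Let $N_B(t)$ count the heavy inner vertices $v$ with $t\in I_v$. The \emph{support} of $B$ is the set on which $N_B>0$. By \eqref{eq:brick}, it is the union of the $I_v$ over all inner vertices. These vertices induce a connected graph, because bricks are $3$-connected and every joint has a private end. So the support is an interval. For an edge $e=uv$, write $I_e=I_u\cap I_v$. If $B$ has base $e$, then its support meets $I_e$, since a port forms a triangle with $e$.

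We prove the following from the leaves upwards; for the first brick it is the lemma.
\begin{quote}
The union of $B$ and its descendants, with the new edges at their joints, has a model $(J_v)$ with $J_v\supseteq I_v$ for all $v\in V(B)$ and with cost at most $h(N_B(t))$ at every $t$.
\end{quote}
Here the \emph{cost} at $t$ is the number of vertices $v$ with $t\in J_v$, except that an end $v$ of the base is not counted when $t\in I_v$. In particular, the cost is zero outside the support.

Fix a joint $e=uv$ of $B$. Below, `children' means children of $B$ with base $e$, and $N_e$ is the sum of $N_K$ over these children $K$. Start by superposing their models, giving each of $u,v$ the union of its intervals. We will modify these models and insert the new edges at $e$. The \emph{cost at $e$} counts the inner vertices of the children present at $t$, and the vertices $w\in V(B)$ whose interval has been enlarged to contain a point $t\notin I_w$. Initially it is at most $h(N_e(t))$. Our goal is to finish within the budget
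\[
b(t)=\begin{cases}\alpha N_e(t)+\gamma&\text{if }t\in I_e,\\ h(N_e(t))&\text{otherwise.}\end{cases}
\]

This suffices. Treat all joints of $B$ in this way, and give each vertex of $B$ the union of its intervals. If $n_B(t)\ge1$, the total cost at $t$ is at most
\[
p_B(t)+\gamma j_B(t)+\alpha\sum_eN_e(t)\le h(n_B(t))+\alpha\sum_eN_e(t)=h(N_B(t)).
\]
If $n_B(t)=0$, then $p_B(t)=j_B(t)=0$, and the cost is at most $\sum_eh(N_e(t))\le h(N_B(t))$.

Give each port $q$ at $e$ a \emph{mark}, a point of $I_q\cap I_e$. When we move the interval of a port, its mark moves with it. We use two operations.
\begin{itemize}
\item To insert an edge between ports with marks $s\le s'$, add $[s,s')$ to the interval of the second port. This costs at most $1$ on $[s,s')$.
\item To \emph{squeeze} a set of children into an interval $W$, apply to the intervals of their inner vertices one increasing affine map that sends their supports into $W$. Discard the enlargements of $I_u,I_v$ that came from these children. The result is a model provided that $u,v$ are present throughout $W$.
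\end{itemize}

We first prove (i). Suppose that $N_e>0$ throughout $I_e$. Apply Lemma~\ref{lem:euler} to the pairs of marks of the children, with $s=s'$ the mark of a port of $B$. Start the chain with $B$, using this port as its exit, and continue in the order given by the lemma. The new edges cost at most $2$ on $I_e$ and nothing elsewhere. As $h(N_e)+2=b$ on $I_e$, we are done.

So suppose that $N_e=0$ on a cell $D=[d,d+1)\subseteq I_e$. Call a child \emph{early} or \emph{late} according to whether its support lies to the left or to the right of $D$. If there are early children, we modify their models to obtain an interval $W$ to the left of $D$, their \emph{window}, containing all their marks and no mark of $B$. Their cost will be zero from $d$ onwards, and will be at most
\begin{equation}\label{eq:window}
b\ \text{ everywhere},\qquad b-1\ \text{ on the hull of $W$ and $I_e$},\qquad b-2\ \text{ on }W.
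\end{equation}
Let $m$ be the maximum of $N_e$ to the left of $D$, and let $C=[i,i+1)$ be the last cell there on which it is attained.

If $C\subseteq I_e$, squeeze the early children into an interval $W\subseteq C$ avoiding the marks of $B$. They now cost at most $4m-1=b-2$ on $W$, and nothing elsewhere. This gives \eqref{eq:window}.

Otherwise, $C$ lies to the left of $I_e$. Since supports are intervals meeting $I_e$, the function $N_e$ is positive from $C$ up to and including the first cell of $I_e$. The choice of $C$ then gives $m\ge2$. Put $W=[i+\frac12,i+1)$. Let $\varphi$ be the increasing map that fixes all points less than $i$, sends $C$ affinely onto $[i,i+\frac12)$, and sends $[i+1,d)$ affinely onto $W$. Apply $\varphi$ to the part of the superposed model of the early children lying to the left of $d$. This part contains the intervals of all their inner vertices. Then add $[i+\frac12,d)\cup I_u$ to the interval of $u$, and do likewise for $v$. We again have a model.

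To the left of $W$, the map $\varphi^{-1}$ keeps each point in its cell, so the cost is still at most $h(N_e)=b$. On $W$, the choice of $C$ bounds the cost by
\[
h(m-1)+2=4m-3=b-2.
\]
Between $W$ and $I_e$ only $u$ and $v$ contribute, while $b\ge3$. On $I_e$ the cost is zero. So \eqref{eq:window} holds in this case too.

Treat the late children symmetrically. In each window $[s,s')$, order and orient the children by Lemma~\ref{lem:euler}. The chain lists the early children and then the late children, with $B$ inserted as follows. If a mark of $B$ lies to the left of every window, put $B$ first, with that port as its exit. Failing that, if a mark lies to the right of every window, put $B$ last, with that port as its entry. Otherwise there are two windows and both marks lie between them; put $B$ between the early and the late children, with its entry mark no larger than its exit mark. The new edges cost at most $2$ in the windows, at most $1$ elsewhere in the hull of the windows and $I_e$, and nothing outside this hull. By \eqref{eq:window}, we are within budget. This proves (i).

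Now we prove (ii). Choose a child whose support reaches furthest to the left and one whose support reaches furthest to the right; they may coincide. Leave their models unchanged, and call the other children \emph{movable}. At most $6$ matching edges use a port of $B$ or of an unchanged child. If no child is movable, inserting these edges costs at most $6$ on $I_e$ and nothing elsewhere, as required.

Otherwise, choose a movable child $K$ and a cell $C$ maximizing the value of $N_K$ on $C$. The matching defines a multigraph of maximum degree at most $2$ on the movable children. List its components one after another, each in its path or cycle order. Squeeze the movable children individually into consecutive subintervals of $C$ in this order, and extend the intervals of $u,v$ over the hull $Z$ of $C$ and $I_e$. The inner vertices of the movable children cost at most $h(N_K(t))$ on $C$ and nothing elsewhere. The matching edges among them cost at most $3$: two at the current child, and one closing a cycle. Thus the whole matching costs at most $9$ on $Z$ and nothing elsewhere.

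The cost is therefore at most $h(N_e)$ outside $Z$, and at most $\alpha N_e+9$ on $I_e$. Let $t\in Z\setminus I_e$. Then $t$ lies in the support of $K$, and hence also in the support of an unchanged child. Let $m\ge1$ be the contribution of the unchanged children to $N_e(t)$. The cost at $t$ is at most
\[
h(m)+h(N_K(t))+9+2=h(m+N_K(t))\le h(N_e(t)).\qedhere
\]
\end{proof}

For the main theorem, it remains to deal with cutvertices at only an additive loss.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G$ be the given graph. By Lemma~\ref{lem:remove}, it suffices to find a triangulation of pathwidth at most $4k+22$ that contains $G$ as a subgraph. Add a disjoint triangle to $G$. Concatenate path-decompositions of the components, and join a vertex in the last bag of each to a vertex in the first bag of the next, using an extra bag of size two. So we may assume that $G$ is connected and contains a triangle.

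Fix a model of $G$ of thickness at most $k+1$. Call a subgraph \emph{saturated} if no edge between two of its vertices with intersecting intervals can be added to it without destroying its planarity. By adding edges, we may assume that $G$, and hence each of its blocks, is saturated.

Every $2$-connected saturated subgraph $F$ is the union of a brick tree. This is clear if $F$ is a triangulation. Otherwise, a drawing of $F$ has a facial cycle of length at least $4$. Interval graphs are chordal, so two nonconsecutive vertices $u,v$ of this cycle have intersecting intervals. By saturation $uv\in E(F)$, and this edge together with a curve through the face shows that $\{u,v\}$ separates $F$. Thus $F$ is the union of two smaller $2$-connected graphs sharing only $uv$ and its ends. Both are saturated, and induction applies.

It follows that the neighbours of a vertex $v$ in a block $F$ containing $v$ induce a connected graph. So the union of their intervals is an interval. These unions are disjoint for distinct blocks containing $v$, since joining neighbours of $v$ in two different blocks preserves planarity.

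Pick a point in $I_e$ for each edge $e$, and number the edges in the order of these points. Assign the cell $[i,i+1)$ to the $i$th edge, and replace the interval of each vertex by the hull of the cells of its edges. The thickness is still at most $k+1$. By the previous paragraph, the blocks containing a vertex $v$ can be listed so that the edges at $v$ of each block precede those of the next. Call this the \emph{list at $v$}.

Root the block tree at a block containing a triangle. Let $F$ be any other block, and let $v$ be the cutvertex joining it to its parent block. Define the \emph{predecessor} $F^-$ to be the block next to $F$ in the list at $v$, in the direction of the parent block. Let $vx$ be the edge of $F^-$ at $v$ whose cell is closest to the cells of the edges of $F$ at $v$, and let $vx'$ be any edge of $F$ at $v$.

Take disjoint copies of all blocks, writing $w_F$ for the copy of $w$ in $F$, and stack all their bricks. For each nonroot block $F$, add a \emph{connector} $Q_F$ with vertices $z_1,\dots,z_8$ and edges $z_iz_j$ for $1\le|i-j|\le3$. Here
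\[
z_1=x_{F^-},\qquad z_3=v_{F^-},\qquad z_6=v_F,\qquad z_8=x'_F,
\]
and $z_2,z_4,z_5,z_7$ are new. The connector is a triangulation.

These graphs form a tidy brick tree. Start with the bricks of the root block. Treat every other block $F$ after its predecessor, listing first $Q_F$ and then the bricks of $F$, beginning with one that contains $z_6z_8$. (If $F$ is a single edge, it has no bricks.) The base of $Q_F$ is $z_1z_3$, with ports $z_2,z_4$. Its only possible joint is $z_6z_8$, with ports $z_5,z_7$.

We define a model. Give $w_F$ the hull of the cells of the edges of $F$ at $w$. For each nonroot block $F$, extend the interval of $v_F$ to include the cell of $vx$, and give $z_4,z_5$ the hull of the cells of $vx$ and $vx'$. The remaining vertices receive pairwise disjoint short intervals: $z_2$ inside the cell of $vx$, $z_7$ inside the cell of $vx'$, and each vertex created by stacking inside the intersection of the intervals of its three neighbours. Declare all vertices heavy except the vertices $z_4,z_5$ of the connectors.

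A copy of $w$ is present only where $w$ was present. Two copies of $w$ overlap only in the cell of an edge at $w$, and at most three copies are present there. So at most $(k+1)+4+1=k+6$ heavy vertices are present at any point. Reparametrize to make the model integral.

We need to check \eqref{eq:brick} only for a connector $Q$. The vertices $z_4,z_5$ are present only when $z_6$ is. So $p_Q=0$ when $n_Q=0$, and $p_Q\le n_Q+2$ always. Also $j_Q\le1$, with equality only if $n_Q\ge2$. Hence $p_Q+j_Q\le h(n_Q)$. Lemmas~\ref{lem:chain} and~\ref{lem:main}(i) now give a triangulation $H$ with
\[
\pw(H)\le h(k+6)-1=4k+22.
\]

Finally, contract the edges $z_3z_6$ of the connectors one at a time. This identifies the copies of each vertex, so the result contains $G$. We check that each step preserves being a triangulation. Let $Y$ be the set of inner vertices of the connector in question. Apart from $z_3z_6$, every edge of $H$ leaving $Y$ is incident with $z_2$, $z_4$ or $z_5$, and the only neighbours of $z_2$ in $Y$ are $z_4,z_5$. Every other contracted edge avoids these three vertices and has both or neither of its ends in $Y$. So when $z_3z_6$ is contracted, its ends have only the common neighbours $z_4$ and $z_5$, as required.
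\end{proof}

Last, we consider fixed drawings.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $G$ be a $2$-connected plane graph of pathwidth $k$, and let $P$ be the multigraph given by Lemma~\ref{lem:multi}. The simple graph underlying $P$ is the union of a brick tree such that the faces of $P$ correspond bijectively to the faces of the bricks. Indeed, if $P$ has two parallel edges, they cut the sphere into two discs. Identifying the two edges in either disc gives a smaller multigraph with triangular faces, and induction applies.

Insert a new vertex in every face of $P$ and join it to the three corners; this stacks all bricks. Giving the new vertices disjoint short intervals yields a model of thickness at most $k+2$, which we make integral. Declare all vertices heavy.

From each class of parallel edges keep one edge, namely the edge of $G$ if there is one. Replace each other edge of the class by an edge between the new vertices on its two sides. The corresponding two faces of $P$ are separated by a pair of parallel edges, so their third vertices differ and they share no other edge. Thus we obtain a simple plane triangulation $H$ extending the drawing of $G$. Each class of two or more parallel edges corresponds to a joint, and the edges replacing its members form a matching on the ports at that joint. By Lemma~\ref{lem:main}(ii),
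\[
\pw(H)\le 30(k+2)-11-1=30k+48.
\]
Lemma~\ref{lem:remove} removes the new vertices.

For the second statement, take a complete ternary tree of height $\ell$ and a triangle $\Delta_x$ for each node $x$, with all triangles sharing one vertex $v$ and otherwise disjoint. Their union has pathwidth $2$. Draw it so that the triangles of the children of $x$ lie inside $\Delta_x$ and have disjoint interiors. Let $H$ be a triangulation extending this drawing, and let $U_x$ consist of the vertices other than $v$ on or inside $\Delta_x$.

If $y$ is a child of $x$, then the part of $H$ on or inside $\Delta_x$, with the interior of $\Delta_y$ removed, is a triangulation having $\Delta_y$ as a face. Deleting the vertices of this face leaves it connected, so $H[U_x\setminus U_y]$ is connected. Lemma~\ref{lem:branches} with $c=p=1$ gives $\pw(H)\ge\ell+1$.
\end{proof}

\section{Optimal factors}\label{sec:factors}

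The factor $4$ in Theorem~\ref{thm:upper} comes from \eqref{eq:brick}. We pay one unit for each vertex present and one for each joint present, and a planar graph can have almost three times as many edges as vertices. Paying for only two joints per vertex would give the factor $3$. This would also suffice for the connectors, which contribute three vertices when only one of their heavy private vertices is present. We expect the lower bounds of Theorem~\ref{thm:lower} to be the truth.

\begin{conjecture}
Every planar graph with at least three vertices and pathwidth $k$ has a triangulation of pathwidth at most $3k+O(1)$. If the graph is $2$-connected, then $2k+O(1)$ suffices.
\end{conjecture}

We have not tried to optimize the factor $30$ in Theorem~\ref{thm:fixed}. We do not know whether prescribing the drawing of a $2$-connected graph increases the optimal factor.

\end{document}
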